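\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Jacobi symbols and square products in elliptic divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
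\maketitle

\begin{abstract}
Let $D_n$ be the elliptic divisibility sequence of a non-torsion rational point on the identity component of the real locus of an elliptic curve. We prove that, for every $k$, only finitely many products of $k$ distinct terms are squares, and we bound their number effectively. More precisely, all but finitely many of these products have a prime divisor of odd multiplicity modulo which some value of a division polynomial at the point is a quadratic non-residue. The proof is based on quadratic reciprocity.
\end{abstract}

\section{Introduction}

\begin{definition}
Let $E$ be the elliptic curve $y^2=x^3+a_4x+a_6$, with integer coefficients and discriminant $\Delta$, and let $P\in E(\Q)$ have infinite order. Write
\[
x(nP)=\frac{A_n}{D_n^2},\qquad \gcd(A_n,D_n)=1,\quad D_n>0.
\]
Then $(D_n)_{n\geq1}$ is the elliptic divisibility sequence of $P$. A prime is a primitive divisor of $D_n$ if it divides $D_n$ and no earlier term.
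\end{definition}

\begin{definition}
Fix a finite set $S$ of primes containing the prime factors of $2\Delta D_1$. We denote by $D_n^*$ the largest divisor of $D_n$ with no prime factor in $S$ and, for $p\notin S$, by $r_p$ the order of $P$ modulo $p$. We put $W_n=\psi_n(P)$, where $\psi_n$ is the $n$-th division polynomial. For $n\geq1$, the number $W_n$ is $D_n^*$ times an $S$-unit.
\end{definition}

Silverman \cite{wief} proved that $D_n$ has a primitive divisor for all large $n$. The multiplicity of these divisors, and even its parity, is harder to control. A basic test is the equation
\begin{equation}\label{main}
D_{n_1}D_{n_2}\cdots D_{n_k}=z^2,\qquad n_1<n_2<\dots<n_k.
\end{equation}
For $k=1$, Everest, Reynolds and Stevens \cite{ers} deduced from Faltings' theorem that there are finitely many solutions. Hajdu, Laishram and Szikszai \cite{hls} proved finiteness when the indices form a coprime arithmetic progression. For arbitrary indices, Kym \cite{kym} found restrictions on the prime factors of the $n_i$. Bhakta \cite{bhakta} showed that at most $X^k\exp(-c\sqrt{\log X\log\log X})$ tuples in $[1,X]^k$ give a square, and asked for a power saving. These four papers also treat higher powers. A difficulty already appears for $D_qD_{q'}D_{qq'}$, with $q$ and $q'$ two large primes. Here the natural curve to which one would apply Faltings' theorem changes with the solution.

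One can also ask about the quadratic character of the primes that occur to an odd power. Cornelissen and Zahidi \cite{cz} conjectured that, in a suitable sequence of this kind, the terms have primitive divisors of odd multiplicity that are inert in one of finitely many given quadratic fields. In an example, they found such divisors for a set of prime indices of density at least $95.5\%$.

Our first result concerns the fields $\Q(\sqrt{W_m})$. Throughout the paper, \emph{we assume that $P$ lies on the identity component of $E(\R)$}. This is automatic if $\Delta<0$ or if $P\in2E(\Q)$. We write $\omega(n)$ for the number of distinct prime factors of $n$.

\begin{theorem}\label{thm1}
Fix $k,w\geq1$. For all but finitely many sets $\{n_1<\dots<n_k\}$ of positive integers with $\omega(n_1\cdots n_k)\leq w$, there is a positive integer $m$, coprime to $2n_1\cdots n_k$, such that the Jacobi symbol satisfies
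\[
\left(\frac{W_m}{D_{n_1}^*\cdots D_{n_k}^*}\right)=-1.
\]
The number of exceptions is effectively bounded in terms of $E$, $P$, $S$, $k$ and $w$.
\end{theorem}

We then remove the condition on the indices.

\begin{theorem}\label{thm2}
Fix $k\geq1$. For all but finitely many sets $\{n_1<\dots<n_k\}$ of positive integers, there are a prime $p\notin S$ and a positive integer $m$ such that $p$ divides $D_{n_1}\cdots D_{n_k}$ to an odd power and $W_m$ is a quadratic non-residue modulo $p$. The number of exceptions is effectively bounded in terms of $E$, $P$, $S$ and $k$. In particular, \eqref{main} has finitely many solutions.
\end{theorem}

In Section \ref{sec4} we deduce the power saving asked for by Bhakta, for squares and a single sequence. We also obtain primitive divisors of odd multiplicity at composite indices.

The $abc$ conjecture implies that the square-free part of $D_n$ is almost as large as $D_n$ (see \cite{wief} and \cite{bhakta}), and this gives finiteness for \eqref{main}. A proof of Vojta's conjecture was announced by Alp\"oge in December 2026, as reported in \cite{ann}. We have not examined that work and we do not use it. It would give another proof of the last sentence of Theorem \ref{thm2}. As far as we can see, height inequalities say nothing about the quadratic characters in Theorems \ref{thm1} and \ref{thm2}, and in ineffective form they do not bound the number of solutions.

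Jacobi symbols were used to exclude squares in Lucas and Lehmer sequences by Rotkiewicz \cite{rot} and Granville \cite{gran}, among others. For elliptic sequences, symbols with a fixed entry appear in \cite{cz} and, together with the sign formula of Silverman and Stephens \cite{ss}, in \cite{blmn}. We let both entries vary and treat the result as a modular symbol, using the continued fraction method of Manin \cite{manin}. Related cocycles with values in $K_2$ are studied by Sharifi and Venkatesh \cite{sv}. We do not construct $m$ for a given set of indices. We show instead that two exceptional sets which are congruent modulo a fixed large integer must be equal.

\section{Preliminaries}

All constants in the paper are effectively computable and may depend on $E$, $P$ and $S$. We write $\|\theta\|$ for the distance from $\theta$ to $\Z$, $\{\theta\}$ for the fractional part, and $e(\theta)=\exp(2\pi i\theta)$. A bar denotes a modular inverse. Recall that $W_{-n}=-W_n$.

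\begin{lemma}\label{basic}
For non-zero integers $m$ and $n$,
\begin{equation}\label{add}
W_{m+n}W_{m-n}=W_m^2W_n^2\big(x(nP)-x(mP)\big).
\end{equation}
If $p\notin S$ and $n\geq1$, then $r_p>1$ and $\ord_p(W_n)=\ord_p(D_n)$. This valuation is $0$ if $r_p\nmid n$, and it equals $\ord_p(D_{r_p})+\ord_p(n/r_p)>0$ otherwise.
\end{lemma}
\begin{proof}
These are standard facts on division polynomials and formal groups. See \cite[Exercise 3.7 and Chapters IV, VII]{aec}.
\end{proof}

\begin{lemma}\label{beta}
There are an irrational $\beta\in(0,1)$ and a constant $\lambda\geq1$ such that $W_n$ has sign $(-1)^{\fl{\beta n}}$ for all $n\neq0$, and $\|q\beta\|\gg q^{-\lambda}$ for all integers $q\geq1$.
\end{lemma}
\begin{proof}
Let $\varpi$ be the least positive real period of $E$. As $P$ is on the identity component, we have $P=(\wp(z),-\wp'(z)/2)$ with $z=\beta\varpi$ and $0<\beta<1$. The number $\beta$ is irrational because $P$ has infinite order. Now $W_n=\sigma(nz)/\sigma(z)^{n^2}$. On the real line, the Weierstrass function $\sigma$ is positive on $(0,\varpi)$ and changes sign exactly at the multiples of $\varpi$. This gives the sign, as in \cite{ss}.

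By David and Hirata-Kohno \cite{dh}, a non-zero linear form in fixed elliptic logarithms of algebraic points, with integer coefficients of size at most $B\geq2$, has absolute value at least $B^{-C}$ for an effective constant $C$. We apply this to $qz-j\varpi$.
\end{proof}

Let $\theta=(u\beta+j)/v$, where $u,v,j$ are integers and $u,v\geq1$, and let $Q\geq1$. Dirichlet's theorem gives a reduced fraction $a/q$ with $q\leq Q$ and $|\theta-a/q|\leq1/(qQ)$. Then $\|qu\beta\|\leq v/Q$, so
\begin{equation}\label{den}
u^{-1}(Q/v)^{1/\lambda}\ll q\leq Q.
\end{equation}

\begin{lemma}\label{ant}
There are absolute constants $L_0,c_0>0$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $M\geq2$, $\gcd(a,M)=1$ and $X\geq M^{L_0}$, the sum of $\log p$ over the primes $p\leq X$ with $p\equiv a\bmod M$ is $\gg X/M^2$.
\item A non-empty set $\cA$ of integers in $[1,X]$ occupies more than $r/2$ classes modulo $r$ for all primes $r\leq\sqrt X$, with at most $2X/|\cA|$ exceptions.
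\item If $|\theta-a/q|\leq q^{-2}$ with $\gcd(a,q)=1$, and $\cA,\cA'$ are sets of integers in $[1,X]$ with $X\geq 2$, then
\begin{align*}
\Big|\sum_{n\in\cA,\,n'\in\cA'}e(\theta nn')\Big|^2&\ll|\cA||\cA'|\,(X^2/q+X+q)\log 2q,\\
\sum_{p\leq X}e(\theta p)\log p&\ll(Xq^{-1/2}+X^{4/5}+X^{1/2}q^{1/2})(\log X)^4.
\end{align*}
\item Let $0<\eta<1$. If a probability measure on $\R/\Z$ has Fourier coefficients of absolute value at most $c_0\eta^2$ at all frequencies $1\leq h\leq1/(c_0\eta)$, then every open interval of length $\eta$ has positive measure.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the quantitative form of Linnik's theorem, (b) is the large sieve, and (c) consists of estimates of Vinogradov and Vaughan. See Chapters 18, 7 and 13 of \cite{ik}, respectively. Part (d) follows from the Erd\H{o}s--Tur\'an inequality.
\end{proof}

We use these facts to produce a prime, and then a smooth number, with a prescribed residue and a prescribed position with respect to $\beta$.

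\begin{lemma}\label{prime}
There is a constant $A_1$ with the following property. Let $2\leq M\leq Z$, let $\gcd(a,M)=1$, and let $I\subset\R/\Z$ be an open interval of length at least $1/Z$. Then, outside any given set of at most $Z$ primes, there is a prime $\ell\leq Z^{A_1}$ with $\ell\equiv a\bmod M$ and $\ell\beta\in I$.
\end{lemma}
\begin{proof}
Put $X=Z^{A_1}$, with $A_1$ large. Give weight $\log\ell$ to the point $\ell\beta$, for each permitted prime $\ell\leq X$ congruent to $a$. The total weight is $\gg X/Z^2$ by Lemma \ref{ant}(a).

Detect the congruence with additive characters. The Fourier coefficient at a frequency $1\leq h\ll Z$ is then, up to $O(Z\log X)$, an average of sums over primes with $\theta=h\beta+j/M$. Taking $Q=\sqrt X$ in \eqref{den} gives $q\gg X^{1/(2\lambda)}Z^{-3}$. By Lemma \ref{ant}(c), each sum is $\ll Z^2X^{1-1/(6\lambda)}$. The normalized coefficients are therefore $\ll Z^4X^{-1/(6\lambda)}$, and Lemma \ref{ant}(d) applies.
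\end{proof}

\begin{lemma}\label{smooth}
Fix positive integers $A$, $w$ and $N$, with $N$ even, and let $Y$ be large in terms of them. Let $F$ be a positive integer with $\omega(F)\leq w$, let $M\leq Y^A$ be a positive integer coprime to $N$, and let $z$ be coprime to $M$. Then there exist
\begin{itemize}
\item a prime $r>Y$ with $r\nmid F$, $r\equiv1\bmod4$ and $r\equiv z\bmod M$;
\item a square-free positive integer $M'$, coprime to $NF$, with no prime factor above $Y$,
\end{itemize}
such that
\begin{equation}\label{close}
M'\equiv M\bmod rN,\qquad \fl{\beta M'}\equiv\fl{\beta M}\bmod 2r.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{ant}(a), there is an integer $B=B(A)$ such that at least $Y^2$ primes $r\leq Y^B$ satisfy the two congruences required of $r$. Fix an integer $t>\lambda(12B+4)$ and put $X=Y^t$.

Divide the primes in $(Y/2,Y]$ that are $1$ modulo $N$ and do not divide $F$ into four disjoint sets, each of size $\gg Y/\log Y$. Let $\cA_i$ be the set of products of $t_i$ distinct primes from the $i$-th set, where $t_1=t_2=2B$ and $t_3=t_4=t$. Then $|\cA_i|\gg(Y/\log Y)^{t_i}$. By Lemma \ref{ant}(b), both $\cA_1$ and $\cA_2$ occupy more than $r/2$ classes for all but $O((\log Y)^{2B})$ of our primes $r$. Fix such a prime with $r>Y$ and $r\nmid F$. The products $a_1a_2$, with $a_i\in\cA_i$, then cover $(\Z/r\Z)^*$.

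For $i=3,4$, choose $\cA_i'\subset\cA_i$ lying in one class $b_i$ modulo $r$, with $|\cA_i'|\geq XY^{-B-1}$. Choose a prime $a_0\leq Y/2$ with $a_0\equiv M\bmod N$ and $a_0\nmid F$. Finally, choose $a_1\in\cA_1$ and $a_2\in\cA_2$ with $a_0a_1a_2b_3b_4\equiv M\bmod r$. Every number $M'=a_0a_1a_2a_3a_4$ with $a_3\in\cA_3'$ and $a_4\in\cA_4'$ has all the required properties, except possibly the last congruence.

That congruence says that $\beta M'/(2r)$ lies in a given interval of length $1/(2r)$ in $\R/\Z$. For $1\leq h\ll r$, apply \eqref{den} to $\theta=ha_0a_1a_2\beta/(2r)$ with $Q=X$. We get $X^{1/\lambda}Y^{-6B-1}\ll q\leq X$. By Lemma \ref{ant}(c), the squared modulus of the mean of $e(\theta a_3a_4)$ is
\[
\ll Y^{8B+3}X^{-1/\lambda}\log X=o(r^{-4}).
\]
We conclude with Lemma \ref{ant}(d).
\end{proof}

Let $h(\theta)=1$ if $0<\{\theta\}<1/2$, and $h(\theta)=0$ otherwise. We say that a list of integers is \emph{paired modulo $M$} if it can be divided into pairs $d,d'$ with $d\equiv\pm d'\bmod M$. The next proof uses the rectification device of \cite{blr}.

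\begin{lemma}\label{invert}
Let $s\geq1$, $q\geq2$ and $R=(4s(q+1))^s$. Let $M>2R$ be coprime to $2qd_1\cdots d_s$. Suppose that
\[
\sum_{i=1}^s\big(h(d_ix/M)+h(qd_ix/M)\big)
\]
is even for every integer $x$. Then $d_1,\dots,d_s$ are paired modulo $M/\gcd(M,x_0)$ for some $1\leq x_0\leq R$.
\end{lemma}
\begin{proof}
Put $f(T)=T/(1+T)\in\F_2(T)$. If $\zeta\neq1$ is an $M$-th root of unity in $\overline{\F}_2$ and $d$ is coprime to $M$, then
\[
\sum_{x\bmod M}h(dx/M)\zeta^{2x}=\sum_{j=1}^{(M-1)/2}\zeta^{2j\bar d}=f(\zeta^{\bar d}).
\]
Hence $\sum_i\big(f(\zeta^{\bar d_i})+f(\zeta^{\bar q\bar d_i})\big)=0$ for all such $\zeta$.

By Dirichlet's theorem, there are $1\leq x_0\leq R$ and integers $u_i\equiv x_0\bar d_i\bmod M$ with $|u_i|\leq M/(4s(q+1))$. No $u_i$ is zero, since $x_0<M$. Replace $\zeta$ by $\zeta^{qx_0}$ and use $f(1/T)=1+f(T)$. We find that
\[
\Theta(T)=\sum_{i=1}^s\big(f(T^{|u_i|})+f(T^{q|u_i|})\big)
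\]
vanishes at every $M$-th root of unity with $\zeta^{x_0}\neq1$. There are more than $M/2$ of these, while the numerator of $\Theta$ has degree at most $M/4$. So $\Theta=0$.

If some value occurred an odd number of times among the $|u_i|$, the least such value $u$ would give $\Theta=T^u+O(T^{u+1})$. Thus the $|u_i|$ are equal in pairs, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The proof has three steps. First, we use reciprocity to turn the vanishing of the Jacobi symbols into a relation between symbols with two auxiliary indices $M$ and $M'$. Next, we use Hecke operators to isolate the contribution of the real place to these symbols. Finally, we show that a pairing of the indices modulo the integers up to $Y$ extends to the integers up to $Y+1$.

All symbols in this section are written additively, with values in $\F_2$, and $(a,b)_v$ is the Hilbert symbol at a place $v$ of $\Q$. For coprime integers $m$ and $n$, define
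\[
J(m,n)=\sum_{p\notin S,\ r_p\mid n}(W_m,W_n)_p
\]
if $mn\neq0$, and $J(m,n)=0$ otherwise. For $m,n>0$, the sign $(-1)^{J(m,n)}$ is the Jacobi symbol of $W_m$ modulo $D_n^*$. The first lemma is a form of the periodicity found by Ward \cite{ward}.

\begin{lemma}\label{period}
We have $J(m+2n,n)=J(m,n)$. If $M$ is odd and positive, then $J(m+M,M)+J(m,M)$ is independent of $m$.
\end{lemma}
\begin{proof}
We may assume that $|n|\geq2$ and $M\geq3$. If $p\notin S$ and a point $Q\neq O$ of $E(\Q_p)$ reduces to $O$, then $x(Q)$ is a square of negative valuation. It remains a square after we subtract an element of $\Z_p$. If $r_p\mid n$, then $(m+n)P$ does not reduce to $O$. So, by \eqref{add},
\begin{equation}\label{shift}
W_{m+2n}W_m=W_{m+n}^2W_n^2\big(x(nP)-x((m+n)P)\big)
\end{equation}
is a square in $\Q_p$. This proves the first claim.

For the second, let $r_p\mid M$ and let $u,v$ be coprime to $M$. We show that $W_uW_v$ and $W_{u+M}W_{v+M}$ agree modulo squares in $\Q_p$. By the periodicity just proved, this statement is unchanged if we add $M$ to $u$ or to $v$. So we may assume that $u=a+b$ and $v=a-b$ with integers $a>b>0$. By \eqref{add}, we must compare $x(bP)-x(aP)$ with $x(bP)-x((a+M)P)$.

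The points $aP$ and $bP$ do not both reduce to $O$. If $bP$ does, both differences are squares. If $aP$ does, both are negatives of squares. Otherwise they are congruent modulo $p$, and they are units because $uP$ and $vP$ do not reduce to $O$.
\end{proof}

\begin{lemma}\label{recip}
There are an integer $N$ divisible by $16$ and functions $\varepsilon,\kappa$ on coprime pairs such that $\widehat J=J+\varepsilon$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\widehat J(m+2n,n)=\widehat J(m,n)$.
\item $\widehat J(m,n)+\widehat J(n,m)=\fl{\beta m}\fl{\beta n}+\kappa(m,n)$, and $\kappa$ depends only on $(m,n)$ modulo $N$.
\item For fixed $n\neq0$, $\varepsilon(m,n)$ depends only on $m$ modulo $N$. It is $0$ if $\gcd(n,N)=1$.
\item If $M>0$ is coprime to $N$, then $J(-m,M)+J(m,M)=\tau(M)$, where $\tau(M)$ depends only on $M$ modulo $N$ and on the parity of $\fl{\beta M}$.
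\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\in S$. The closure $H_p$ of $\Z P$ in $E(\Q_p)$ is procyclic and has an open subgroup isomorphic to $\Z_p$. In particular, $pH_p$ has index $p$. Near $O$ we have $x=t^{-2}(1+O(t))$ for a local parameter $t$. So, given a compact set $C\subset H_p\setminus\{O\}$, the difference $x(Q)-x(Q')$ is a square for all $Q'\in C$ and all $Q\neq O$ close enough to $O$.

Choose an open subgroup $U_p\subset pH_p$ whose non-zero points have this property for $C=H_p\setminus pH_p$. Let $N_p$ be its index in $H_p$. Then $p\mid N_p$, and $nP\in U_p$ if and only if $N_p\mid n$. By \eqref{shift}, $W_{m+2n}W_m$ is a square in $\Q_p$ when $N_p\mid n$, $n\neq0$ and $p\nmid m$.

Next, choose $N$ divisible by $16$ and by every $2N_p$, such that for every $p\in S$ the point $(N/2)P$ has the property above for $C=H_p\setminus U_p$. By \eqref{shift} again, if $N_p\nmid m$, the square class of $W_m$ in $\Q_p$ depends only on $m$ modulo $N$.

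For $mn\neq0$, put
\[
\varepsilon(m,n)=\sum_{p\in S,\ N_p\mid n}(W_m,W_n)_p,\qquad
\kappa(m,n)=\sum_{p\in S,\ N_p\nmid m,\ N_p\nmid n}(W_m,W_n)_p.
\]
For $mn=0$, let both be $0$; the second sum is empty in that case. Parts (a) and (c), and the periodicity of $\kappa$, follow from the preceding paragraphs and Lemma \ref{period}. The identity in (b) is Hilbert's product formula for $W_m$ and $W_n$, whose real term is $\fl{\beta m}\fl{\beta n}$ by Lemma \ref{beta}. For (d), the product formula gives
\[
J(-m,M)+J(m,M)=\sum_{p\notin S}(-1,W_M)_p=\fl{\beta M}+\sum_{p\in S}(-1,W_M)_p.\qedhere
\]
\end{proof}

We fix this $N$. Let $\mathbb A\subset\Q/\Z$ be the group of fractions with denominator coprime to $N$. For a reduced fraction $z/M\in\mathbb A$ with $M>0$, define
\[
G(z/M)=J(x,M),\qquad\text{where $x$ is even and $xz\equiv1\bmod M$}.
\]
This is well defined by Lemma \ref{period}.

\begin{definition}
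A list $d_1,\dots,d_s$ of positive integers, with product $L$, is a \emph{relation} if $s\geq2$ is even, an even number of the $d_i$ are odd, and
\[
\sum_{i=1}^sJ(m,d_i)=0\qquad\text{for all $m>0$ coprime to $2L$.}
\]
A positive integer is \emph{admissible} if it is coprime to $NL$. For a function $F\colon\mathbb A\to\F_2$ and a fraction $\xi$ with admissible denominator, we put $\delta F(\xi)=\sum_iF(\bar d_i\xi)$.
\end{definition}

Let $\Gamma$ be the group generated by $\mat1201$ and $\mat1021$. It consists of the matrices in $\mathrm{SL}_2(\Z)$ with even off-diagonal entries and with diagonal entries congruent to $1$ modulo $4$.

\begin{lemma}\label{transfer}
Let $d_1,\dots,d_s$ be a relation. Let $M$ and $M'$ be admissible, and let $r\equiv1\bmod4$ be positive and coprime to $MM'L$. If \eqref{close} holds, then $\delta G(r/M)=\delta G(r/M')$.
\end{lemma}
\begin{proof}
Choose $m>M$ with $rm\equiv M\bmod2L$, and put $m'=m+(M'-M)/r$. Then $m$ and $m'$ are positive, coprime to $2L$, and congruent modulo $N$.

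Let $d$ be one of the $d_i$, and write $rm-M=rm'-M'=2td$. As $\gcd(r,2t)=1$, there is a matrix $\gamma\in\Gamma$ with first row $(r,-2t)$. It sends the column $(m,d)$ to $(M,x)$ and $(m',d)$ to $(M',x')$, where
\begin{equation}\label{xd}
rx\equiv d\bmod2M,\qquad rx'\equiv d\bmod2M'.
\end{equation}
Write $\gamma$ as a word in the generators. This gives integers $k_1,\dots,k_{l-1}$ such that every real sequence with $u_{j+1}=u_{j-1}+2k_ju_j$ satisfies $(u_l,u_{l-1})=\gamma(u_0,u_1)$. Take $(u_0,u_1)=(m,d)$ and apply Lemma \ref{recip}(a) and (b) at each step. We obtain
\begin{equation}\label{path}
\widehat J(m,d)+\widehat J(x,M)=\rho(\beta m)+\sum_{j=1}^{l-1}\kappa(u_j,u_{j+1}).
\end{equation}
Here $\rho(\theta)=\sum_{j=1}^{l-1}\fl{\theta_j}\fl{\theta_{j+1}}\in\F_2$, where $(\theta_j)$ is the sequence that starts with $\theta_0=\theta$ and $\theta_1=\beta d$. The same formula holds for $m'$, with the same sum of values of $\kappa$.

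The function $\rho$ has period $2$. We claim that it is locally constant wherever $\theta_l=r\theta-2t\beta d$ is not an integer. Two consecutive $\theta_j$ cannot both be integers, because the irrational number $\theta_1$ is an integral combination of them. Suppose that $\theta_j\in\Z$ for some $1<j<l$. Then $\theta_{j-1}$ and $\theta_{j+1}$ are non-integers that differ by an even integer. So the contribution $\fl{\theta_j}(\fl{\theta_{j-1}}+\fl{\theta_{j+1}})$ is even in a neighbourhood of this point. This proves the claim.

Write $\fl{\beta M'}=\fl{\beta M}+2rb$. At $\theta=\beta m$ and $\theta=\beta m'-2b$, the values of $\theta_l$ are $\beta M$ and $\beta M'-2rb$. They lie between the same two consecutive integers, so $\rho(\beta m)=\rho(\beta m')$. Hence the left side of \eqref{path} is the same for $m$ and for $m'$.

We now sum over $d=d_i$. By the definition of a relation and Lemma \ref{recip}(c), we have $\sum_i\widehat J(m,d_i)=\sum_i\widehat J(m',d_i)$. It follows that $\sum_iJ(x_i,M)=\sum_iJ(x_i',M')$. By \eqref{xd}, $x_i$ has the parity of $d_i$, so an even number of the $x_i$ are odd. Lemma \ref{period} allows us to replace each odd $x_i$ by $x_i+M$. The first sum then becomes $\delta G(r/M)$, and in the same way the second becomes $\delta G(r/M')$.
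\end{proof}

We turn to the structure of $G$. For a function $F$ on $\mathbb A$, an integer $n$ and a prime $\ell\nmid N$, put
\[
[n]F(\xi)=F(n\xi),\qquad T_\ell F(\xi)=F(\ell\xi)+\sum_{\ell\eta=\xi}F(\eta).
\]
The operator $T_\ell$ commutes with $[n]$ when $\ell\nmid n$. We write $F\sim F'$ if $F(\xi)+F'(\xi)$ depends only on the denominator of $\xi$. We write $F\sim F'$ \emph{at level $Q$} if this holds for the denominators dividing $Q$. The operators $[n]$ preserve both notions. If $F\sim0$ at level $\ell Q$, then $T_\ell F\sim0$ at level $Q$.

For an irrational $\alpha>0$ and a fraction $\xi\in\mathbb A$ with denominator $M$, define, modulo $2$,
\[
\varphi_\alpha(\xi)=\#\{\theta\in(0,\alpha):\theta\equiv\xi\bmod1\},\qquad
g_\alpha(\xi)=\sum_{0<j<M/2}\varphi_\alpha(j\xi).
\]

\begin{lemma}\label{hecke}
We have $g_{\alpha+1}\sim g_\alpha$ and $T_\ell g_\alpha\sim(1+[\ell])(g_\alpha+g_{\ell\alpha})$.
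\end{lemma}
\begin{proof}
The first claim follows from $\varphi_{\alpha+1}=\varphi_\alpha+1$. If $\xi$ has denominator $M$, the sum of $\varphi_\alpha(j\xi)$ over a full period is $\fl{\alpha M}$. So we may replace $M$ by an odd multiple in the definition of $g_\alpha(\xi)$, with an error that depends only on $M$ and on the multiple. Up to a function of $M$, we therefore have
\[
\sum_{\ell\eta=\xi}g_\alpha(\eta)=\sum_{0<j<\ell M/2}\ \sum_{\ell\eta=\xi}\varphi_\alpha(j\eta).
\]
The inner sum is $\varphi_{\ell\alpha}(j\xi)$ if $\ell\nmid j$, and it is $\varphi_\alpha(j'\xi)$ if $j=\ell j'$. The right side is thus
\[
\sum_{0<j<\ell M/2}\varphi_{\ell\alpha}(j\xi)+\sum_{0<j'<M/2}\varphi_{\ell\alpha}(j'\ell\xi)+\sum_{0<j'<M/2}\varphi_\alpha(j'\xi).
\]
This is $g_{\ell\alpha}(\xi)+g_{\ell\alpha}(\ell\xi)+g_\alpha(\xi)$ plus a function of $M$. It remains to add $g_\alpha(\ell\xi)$.
\end{proof}

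Let $\chi(z/M)\in\F_2$ be the ordinary Jacobi symbol of $z$ modulo $M$, written additively.

\begin{lemma}\label{decomp}
There are a function $G^*$ on $\mathbb A$ and a constant $a_0$ such that
\[
G\sim G^*+[2]g_\beta+\chi
\]
and, for every prime $\ell\equiv1\bmod N$, we have $T_\ell^aG^*=T_\ell^bG^*$ for some $0\leq b<a\leq a_0$.
\end{lemma}
\begin{proof}
For coprime $m,n$ with $mn\neq0$, define
\[
I(m,n)=\sum_{0<t<\beta|n|}\Big\lfloor\frac{tm}{|n|}\Big\rfloor,\qquad K(m,n)=\sum_p(m,n)_p,
\]
where $p$ runs over the odd prime factors of $n$, together with $2$ if $4\mid n$. Let both functions be $0$ if $mn=0$. Modulo $2$, both are invariant under $m\mapsto m+2n$.

For $m,n>0$, counting the lattice points of $(0,\beta n)\times(0,\beta m)$ on each side of the diagonal gives $I(m,n)+I(n,m)=\fl{\beta m}\fl{\beta n}$. Since $I(-m,n)=I(m,n)+\fl{\beta|n|}$, we get, for all signs,
\[
I(m,n)+I(n,m)=\fl{\beta m}\fl{\beta n}+(m,n)_\infty.
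\]
By the product formula, $K(m,n)+K(n,m)+(m,n)_\infty$ depends only on $(m,n)$ modulo $16$. Both statements remain true for $mn=0$ if we read $(m,n)_\infty$ as $0$.

Put $J^*=\widehat J+I+K$. By Lemma \ref{recip}, $J^*$ is invariant under $m\mapsto m+2n$, and $J^*(m,n)+J^*(n,m)$ depends only on $(m,n)$ modulo $N$. Therefore, for each $\gamma\in\Gamma$,
\begin{equation}\label{cocycle}
J^*(\gamma u)+J^*(u)\ \text{ depends only on the primitive column $u$ modulo $N$.}
\end{equation}

Define $G^*$ as we defined $G$, with $J^*$ in place of $J$. Let $x$ be even with $xz\equiv1\bmod M$. Then $K(x,M)=\chi(z/M)$. Moreover, $\fl{tx/M}$ is odd exactly when $t\equiv2jz\bmod M$ for some $M/2<j<M$. Hence
\[
I(x,M)=\sum_{M/2<j<M}\varphi_\beta(2jz/M)=g_\beta(2z/M)+\fl{\beta M}.
\]
This proves the decomposition of $G$.

Let $\Omega$ be the set of primitive rows $(c,M)$ with $c$ even. The principal congruence subgroup $\Gamma(N)$ acts on $\Omega$ on the right. Let $V$ be the set of functions $\Phi\colon\Omega\to\F_2$ such that, for each $\gamma\in\Gamma(N)$, the sum $\Phi(v\gamma)+\Phi(v)$ depends only on $v$ modulo $N$. The group $\Gamma(N)$ is finitely generated and has finitely many orbits on $\Omega$. So $V$ is finite, and we take $a_0=|V|$.

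For $v\in\Omega$, choose $g\in\mathrm{SL}_2(\Z)$ congruent to the identity modulo $2$ and with second row $v$. Put $\Phi^*(v)=J^*(gu_0)$, where $u_0$ is the column $(0,1)$. This does not depend on the choice of $g$. One of $\pm g$ lies in $\Gamma$, and the sign is determined by $v$ modulo $4$. For $\gamma\in\Gamma(N)$, \eqref{cocycle} gives
\[
\Phi^*(v\gamma)+\Phi^*(v)=J^*(g\gamma u_0)+J^*(gu_0)=J^*(\pm\gamma u_0)+J^*(\pm u_0).
\]
Thus $\Phi^*\in V$. Also, $\Phi^*(c,M)=G^*(-c/M)$ when $M>0$ is coprime to $N$.

Now let $\ell\equiv1\bmod N$. Consider the $\ell+1$ matrices $\mu=\mat\ell001$ and $\mu=\mat10{jN}\ell$, with $0\leq j<\ell$. They represent the cosets $\mu\Gamma(N)$ of integral matrices of determinant $\ell$ that are congruent to the identity modulo $N$. Put
\[
T\Phi(v)=\sum_\mu\Phi(\langle v\mu\rangle),
\]
where $\langle\cdot\rangle$ denotes division by the greatest common divisor of the entries, which is $1$ or $\ell$. Each row $\langle v\mu\rangle$ is congruent to $v$ modulo $N$, and left multiplication by an element of $\Gamma(N)$ permutes the cosets. Hence $T$ maps $V$ to itself, and $T^a\Phi^*=T^b\Phi^*$ for some $0\leq b<a\leq a_0$. On the rows with $M>0$ coprime to $N$, the map $(c,M)\mapsto-c/M$ turns $T$ into $T_\ell$. The lemma follows.
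\end{proof}

We can now prove the main step.

\begin{proposition}\label{rigid}
For all $s$ and $w$ there is an integer $Y_0\geq2$ with the following property. If $d_1,\dots,d_s$ is a relation with $\omega(L)\leq w$ that is paired modulo $Y_0!$, then every integer occurs in the list an even number of times.
\end{proposition}
\begin{proof}
Let $\ell_0$ be the least prime that is $1$ modulo $N$ and does not divide $L$. Put $q=\ell_0^4$ and $R=(4s(q+1))^s$. These numbers are bounded in terms of $s$ and $w$. Let $\Lambda_Y$ be the least common multiple of the integers up to $Y$ that are coprime to $NL\ell_0$.

We show that, if $Y$ is large in terms of $s$ and $w$ and the list is paired modulo $\Lambda_Y$, then it is paired modulo $\Lambda_{Y+1}$. This is enough, since $\Lambda_{Y_0}\mid Y_0!$ and $\Lambda_Y$ eventually exceeds $2\max d_i$. Put $A=(s^2+1)(A_1+1)$, where we take the constant $A_1$ of Lemma \ref{prime} to be an integer.

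\smallskip
\emph{Step 1: $\delta G\sim0$ at every admissible level $Q\leq Y^A$.}
Fix a pairing modulo $\Lambda_Y$, and let $\nu$ be the number of pairs in which the sign is minus. Let $M\leq Y^A$ be admissible and let $z$ be coprime to $M$. Take $r$ and $M'$ from Lemma \ref{smooth}, with $F=L\ell_0$. Then $M'$ divides $\Lambda_Y$. By Lemma \ref{transfer} and Lemma \ref{recip}(d),
\[
\delta G(z/M)=\delta G(r/M')=\nu\tau(M')=\nu\tau(M).
\]
This does not depend on $z$.

\smallskip
\emph{Step 2: if $M\leq Y^{s^2}$ is coprime to $NL\ell_0$, then}
\begin{equation}\label{hsum}
\sum_{i=1}^s\big(h(d_ix/M)+h(qd_ix/M)\big)\equiv0\bmod2\qquad\text{for all }x\in\Z.
\end{equation}
After reducing the fraction $x/M$, we may assume that $\gcd(x,M)=1$ and $M\geq3$. Take $a$ and $b$ from Lemma \ref{decomp} for the prime $\ell_0$, and put $F=(T_{\ell_0}^a+T_{\ell_0}^b)g_\beta$. For $i\geq1$, the definitions give $T_{\ell_0}[\ell_0^i]=[\ell_0^{i+1}]+[\ell_0^{i-1}]$. Together with Lemma \ref{hecke}, this yields by induction
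\begin{equation}\label{Fexp}
F\sim(1+[\ell_0])g_{\ell_0^a\beta}+\sum_{(i,j)\in\mathcal I}[\ell_0^i]g_{\ell_0^j\beta},
\end{equation}
where $\mathcal I$ is a finite set of pairs with $i\geq0$ and $0\leq j<a$.

By Lemma \ref{prime} with $Z=Y^{s^2+1}$, there is a prime $\ell\leq Z^{A_1}$, not dividing $NL\ell_0$, such that
\[
\ell\equiv\ell_0\bmod M,\qquad \frac1{\ell_0^aM}<\{\ell\beta\}<\frac2{\ell_0^aM}.
\]
We have $M\ell_0^a\ell\leq Y^A$, so $\delta G\sim0$ at level $M\ell_0^a\ell$. The operator $T_{\ell_0}^a+T_{\ell_0}^b$ annihilates $G^*$, and it commutes with $\delta$ and with the invertible operator $[2]$. Also, $\delta\chi\sim0$, because $s$ is even. Lemma \ref{decomp} therefore gives $\delta F\sim0$ at level $M\ell$.

Let $F'$ be the right side of \eqref{Fexp} with $\beta$ replaced by $\ell\beta$. By Lemma \ref{hecke}, $T_\ell F\sim(1+[\ell])(F+F')$. Hence
\begin{equation}\label{Fprime}
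\delta(1+[\ell])F'\sim0\quad\text{at level }M.
\end{equation}

We evaluate this on the fractions $z/M$ with $\gcd(z,M)=1$. For $j<a$ we have $\{\ell_0^j\ell\beta\}<1/M$, so $g_{\ell_0^j\ell\beta}$ is constant on them. On the other hand, $1/M<\{\ell_0^a\ell\beta\}<2/M$. So, up to a constant, $g_{\ell_0^a\ell\beta}(z/M)$ counts the integers $0<j<M/2$ with $jz\equiv1\bmod M$. This count is $H(z/M):=h(\bar z/M)$.

As $\ell\equiv\ell_0\bmod M$, \eqref{Fprime} says that $(1+[\ell_0])^2\delta H$ is constant on these fractions. Applying $(1+[\ell_0])^2$ once more gives $(1+[q])\delta H=0$. This is \eqref{hsum} with $x=\bar q\bar z$.

\smallskip
\emph{Step 3: the list is paired modulo $\Lambda_{Y+1}$.}
For each $i<j$ with $d_i\not\equiv\pm d_j\bmod\Lambda_{Y+1}$, choose two prime powers dividing $\Lambda_{Y+1}$, one not dividing $d_i-d_j$ and one not dividing $d_i+d_j$. Let $M_0\leq(Y+1)^{s(s-1)}$ be the least common multiple of all of them. Any pairing modulo $M_0$ is then a pairing modulo $\Lambda_{Y+1}$.

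Let $M_1$ be the largest divisor of $R!$ coprime to $NL\ell_0$, and let $p_1$ be the least prime above $2R$ that does not divide $NL\ell_0$. Both are bounded in terms of $s$ and $w$, so $M=M_0M_1p_1\leq Y^{s^2}$ for large $Y$. By Step 2 and Lemma \ref{invert}, the list is paired modulo $M/\gcd(M,x_0)$ for some $x_0\leq R$. Since $\gcd(M,x_0)$ divides $M_1$, the list is paired modulo $M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $Y_0$ from Proposition \ref{rigid}, for the parameters $2k$ and $2w$. Let $\{n_1<\dots<n_k\}$ and $\{n_1'<\dots<n_k'\}$ be two exceptional sets with $n_i\equiv n_i'\bmod Y_0!$ for every $i$. Then $n_1,\dots,n_k,n_1',\dots,n_k'$ is a relation, and it is paired modulo $Y_0!$. By the proposition, the two sets coincide. So there are at most $(Y_0!)^k$ exceptions.
\end{proof}

\section{Application to arbitrary indices}\label{sec4}

To prove Theorem \ref{thm2}, we show that an exceptional set whose indices have many prime factors produces many exceptions to Theorem \ref{thm1}. We work with the primitive parts
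\[
C_n=\prod_{d\mid n}D_d^{\mu(n/d)},
\]
where $\mu$ is now the M\"obius function.

\begin{lemma}\label{valC}
Let $p\notin S$. Then $\ord_p(C_n)=\ord_p(D_n)$ if $n=r_p$, and $\ord_p(C_n)=1$ if $n=r_pp^j$ with $j\geq1$. In all other cases $\ord_p(C_n)=0$.
\end{lemma}
\begin{proof}
Apply M\"obius inversion to Lemma \ref{basic}.
\end{proof}

We call a prime $p\notin S$ \emph{residual} if no $W_m$ with $m>0$ is a quadratic non-residue modulo $p$.

\begin{lemma}\label{few}
Fix $w$. There are only finitely many $n$ with $\omega(n)\leq w$ such that every prime $p\notin S$ with $\ord_p(C_n)$ odd is residual. Their number is effectively bounded.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the set of divisors $d$ of $n$ with $n/d$ square-free. It has at most $2^w$ elements and it determines $n$. The product of the $D_d$ over $d\in\mathcal N$ equals $C_n$ up to a square. If $n$ is as in the statement, all the Jacobi symbols in Theorem \ref{thm1} are therefore $1$ for the set $\mathcal N$. So $\mathcal N$ is one of the exceptions.
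\end{proof}

\begin{corollary}\label{odd}
Fix $w$. Consider the integers $n$ with $\omega(n)\leq w$ that are not of the form $r_pp^j$ with $p\notin S$ and $j\geq1$. For all but finitely many of them, $D_n$ has a primitive divisor that occurs to an odd power and is not residual.
\end{corollary}
\begin{proof}
Combine Lemmas \ref{valC} and \ref{few}. A prime $p\notin S$ with $r_p=n$ is a primitive divisor of $D_n$.
\end{proof}

The parity of a primitive divisor can change in a later term only if that prime divides the index. Kym \cite{kym} used this for the primitive divisors of terms of prime index. We use it for composite divisors of an index, which are far more numerous than its prime factors.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\{n_1,\dots,n_k\}$ be exceptional. This means that every $p\notin S$ dividing $\Pi=D_{n_1}\cdots D_{n_k}$ to an odd power is residual. Among the indices with the most prime factors, let $n$ be the largest. Then $n$ divides no other index. For each $n_j\neq n$, choose a prime power that divides $n$ but not $n_j$, and let $e_0$ be the least common multiple of these. We have $\omega(e_0)\leq k-1$.

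Let $\mathcal E$ be the set of numbers $e=e_0qq'$, where $q<q'$ are primes that divide $n$ but not $e_0$. Each $e\in\mathcal E$ divides $n$, divides no other index, and satisfies $\omega(e)\leq k+1$. We discard those $e$ that have the form $r_pp^j$, with $j\geq0$, for some prime $p\notin S$ dividing $n$.

Each such $p$ accounts for at most two values of $e$. One is $r_p$. If $j\geq1$, then $p\mid e$, so $\ord_p(e)=\max\{1,\ord_p(e_0)\}$, and this determines $j$. If $\omega(n)>k$, at least
\begin{equation}\label{count}
\binom{\omega(n)-k+1}{2}-2\omega(n)
\end{equation}
elements of $\mathcal E$ remain.

Let $e$ be one of them, and let $p\notin S$ be a prime with $\ord_p(C_e)$ odd. By Lemma \ref{valC} and the choice of $e$, we have $r_p=e$ and $p\nmid n$. By Lemma \ref{basic},
\[
\ord_p(\Pi)=\ord_p(D_n)=\ord_p(D_e)=\ord_p(C_e).
\]
So $p$ is residual. Hence $e$ is one of the integers counted in Lemma \ref{few}, with $w=k+1$.

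This bounds \eqref{count}, and therefore it bounds $\omega(n)$ and $\omega(n_1\cdots n_k)\leq k\omega(n)$. All the Jacobi symbols in Theorem \ref{thm1} equal $1$ for our set. Applying that theorem with this bound as $w$ completes the proof.
\end{proof}

\begin{corollary}
Fix $k\geq1$. Uniformly in $X_0\geq0$ and $X\geq1$, the number of tuples $(n_1,\dots,n_k)$ of integers in $(X_0,X_0+X]$ for which $D_{n_1}\cdots D_{n_k}$ is a square is $O(X^{\fl{k/2}})$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm2}, there are finitely many possibilities for the set of values that occur an odd number of times in the tuple. After we remove one copy of each of them, the remaining entries are equal in pairs.
\end{proof}

\begin{corollary}
Suppose that $2E(\Q)$ is infinite cyclic, as happens for $y^2=x^3-2$. For each $k$, there are only finitely many tuples $(Q_1,\dots,Q_k)$ in $E(\Q)^k$, with $2Q_i\neq O$ and $2Q_i\neq\pm2Q_j$ for $i\neq j$, such that $y(Q_1)\cdots y(Q_k)$ is a square.
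\end{corollary}
\begin{proof}
A generator $P$ of $2E(\Q)$ lies on the identity component. Write $2Q_i=\pm n_iP$, so that the $n_i$ are distinct positive integers. Let $p\notin S$. If $Q_i$ is integral at $p$, the duplication formula gives $\ord_p(y(Q_i))=\ord_p(D_{n_i})$. Otherwise $\ord_p(y(Q_i))=-3\ord_p(D_{n_i})$. So $D_{n_1}^*\cdots D_{n_k}^*$ is a square, and Theorem \ref{thm2} applies.
\end{proof}

\begin{remark}
The argument compares two exceptional sets, so it bounds the number of exceptions but not their size. The constant $Y_0$ grows with the length of the relation. This is why $k$ is fixed in Theorem \ref{thm2} and $w$ is fixed in Corollary \ref{odd}. The field $\Q(\sqrt{W_m})$ depends on the indices, so we do not prove the conjecture of Cornelissen and Zahidi.
\end{remark}

\begin{remark}
The hypothesis on the real component enters through Lemma \ref{beta}. If $P$ is on the other component, the signs of the $W_n$ with $n$ odd are periodic \cite{ss}, and Step 2 of Proposition \ref{rigid} breaks down. In that case our results apply to $2P$, that is, to the terms of even index.
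\end{remark}

\end{document}
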